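# Black Hole Horizons and Virasoro Thermal States: A Complete Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moretti and Pinamonti quantized two components of a black hole metric on the Killing horizon. They exhibited thermal condensate states whose order parameter gives the mass. We determine all thermal (KMS) states of the algebra generated by the horizon reparametrizations of that model, with no assumption of Gaussianity or of finite energy. The algebra is a Virasoro net with central charge $c>1$. For every such $c$ we prove that a pure phase has a finite energy density, that this number determines the state, and that its possible values at inverse temperature $\beta$ fill exactly $[\pi/12\beta^2,\infty)$. This answers a question left open by Camassa, Longo, Tanimoto and Weiner. The black hole condensates turn out to be the only phases above the Kruskal vacuum, and Kruskal translations are spontaneously broken in every phase but that vacuum. The quantity matched with the Bekenstein–Hawking entropy in the original model is obtained from an exact partition function.

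**Keywords:** black hole; conformal field theory; KMS states; Virasoro net

## 1. Introduction and Summary

Since Bekenstein and Hawking assigned an entropy and a temperature to black holes [1,2], many authors have looked for the underlying quantum system on the horizon itself. Moretti and Pinamonti [3], building on [4], proposed a simple candidate, in which two components of a spherically symmetric metric become chiral currents. A coherent state of the currents breaks conformal symmetry and is thermal at the Hawking temperature. Its energy density reproduces the Schwarzschild mass and entropy once a universal constant is adjusted. These states are chosen by hand, however, and their thermodynamics is read from a divergent expectation value. It is not clear whether equilibrium forces them.

Later algebraic work on horizon entropy has mostly concerned excitations of a given reference state [5–8]. The set of all thermal states was studied by Camassa, Longo, Tanimoto and Weiner. They proved uniqueness for completely rational chiral theories [9], and classified the KMS states of one current and of the Virasoro net with $c=1$ [10]. For $c>1$ they constructed a family of states, suggested that it is exhaustive, and left this open. We know of no later solution. One obstacle is that an arbitrary state need not give the stress tensor any finite moment (see [11] for the same difficulty with ground states). Another is that positivity of the two-point function only requires a nonnegative energy density, whereas the known family starts at a strictly positive value.

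The horizon model has $c>1$, and we solve the problem for all such $c$. The main idea is to let the local temperature vary along the horizon. This proves that the energy is finite and gives an exact partition function (Theorem 1). Conformal welding then shows that the energy density determines the state (Theorem 2). Comparing the partition function with the vacuum character yields the sharp lower bound (Theorem 3). The classification (Theorem 4), symmetry breaking (Theorem 5) and the black hole interpretation (Theorem 6) follow.

The welding method is due to Fewster and Hollands [12] and was developed on cylinders by Gawędzki and Kozłowski [13]. The relation between temperature profiles and diffeomorphisms is taken from [14]. Those papers treat explicitly given states, while here only the KMS condition is available.

Let us recall the model of [3]. The future horizon is $\mathbb R\times\Sigma$, with Kruskal coordinate $V$. The reference sphere $\Sigma$ has area form $\omega_\Sigma$ and a universal area $A_0=4\pi r_0^2$. On the half horizon $V>0$ put $v=\ln V$. Schwarzschild time is $\zeta v$ with $\zeta=4M$, so inverse temperature $2\pi$ in $v$ is Hawking's $\beta_H=8\pi M$.

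The quantum fields are a scalar $\hat\phi$ and the logarithm $\hat\rho$ of the conformal factor. Their spherical modes define two currents,

$$J_\phi=\sqrt{2/A_0}\int_\Sigma\partial_v\hat\phi\;\omega_\Sigma,\qquad J_\rho=\sqrt{2/A_0}\int_\Sigma\partial_v\hat\rho\;\omega_\Sigma .$$

In the quasifree state $\Psi_\zeta\otimes\Upsilon$ of [3] they are independent, with

$$\langle J_\phi\rangle=\sqrt{2A_0}\,\zeta,\qquad \langle J_\rho\rangle=\sqrt{2A_0},\qquad \langle J(v)J(0)\rangle_{\rm conn}=\frac{-1}{8\pi\sinh^2\frac{v-i0}{2}}. \tag{1}$$

Reparametrizations of $v$ are generated by the sum of the scalar and Feigin–Fuchs stress tensors,

$$T=\tfrac12:\!J_\phi^2\!:+\tfrac12:\!J_\rho^2\!:-\sqrt{2A_0}\,\partial_vJ_\rho ,\qquad c=2+48\pi A_0 . \tag{2}$$

Here normal ordering subtracts $-1/2\pi(v-v'-i0)^2$, and $c$ is read from the leading singularity $c/8\pi^2v^4$ of $\langle T(v)T(0)\rangle$. This field generates the Virasoro net on the line [15; 10, Section 5.3]. Each further angular mode of either field adds $1$ to $c$, so our results cover every finite multipole truncation.

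We use Planck units and put $\beta=2\pi$. Other temperatures follow by rescaling $v$.

## 2. Thermal Structures on the Horizon of a Black Hole

### 2.1. Algebraic Background and its Geometrical Interpretation

Fix $c\ge1$. We define the local algebras in an auxiliary representation, the vacuum Virasoro module $\mathcal H$ on the circle $\mathbb R\cup\{\infty\}$ with coordinate $v$. Its Möbius invariant vacuum state is $\omega_{\rm vac}$. We use the following known facts.

**(V1)** [16] For each smooth real vector field $f\partial_v$ on the circle, $T(f)$ is essentially self-adjoint on $\mathcal D=\bigcap_nD(L_0^n)$ and has zero vacuum expectation. The group $e^{itT(f)}$ implements the flow of $f$. Orientation preserving diffeomorphisms act by unitarily implemented automorphisms $\alpha_\gamma$, and

$$\alpha_\gamma(T(f))=T(\gamma_*f)-\frac{c}{24\pi}\int f\,\{\gamma,v\}\,dv,\qquad (\gamma_*f)\circ\gamma=\gamma'f, \tag{3}$$

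where $\{\gamma,v\}$ is the Schwarzian derivative. We have $P=T(1)\ge0$ and $L_0=T((1+v^2)/2)$.

**(V2)** [16] For $0\le f\in C_c^\infty(\mathbb R)$,

$$T(f)\ge-\frac{c}{48\pi}\int_{f>0}\frac{f'^2}{f}\,dv\ge-\frac{c}{24\pi}\,|\operatorname{supp}f|\,\|f''\|_\infty . \tag{4}$$

The last step uses $f'^2\le2f\|f''\|_\infty$, valid for nonnegative functions on $\mathbb R$.

**(V3)** [17,18] The algebras $\mathcal V(I)=\{e^{iT(f)}:\operatorname{supp}f\subset I\}''$ are type III factors, with the vacuum as cyclic and separating vector. They satisfy $\mathcal V(I)'=\mathcal V(I')$, where $I'$ is the complementary arc. On $\mathcal V(I)$, $\alpha_\gamma$ depends only on $\gamma|_I$, so it is also defined for diffeomorphisms given only locally. If uniformly bounded operators $a_n$ are localized in intervals shrinking to a point, then $a_n-\omega_{\rm vac}(a_n)\to0$ weakly. For $\bar I\subset J$, the split property gives a unitary $W:\mathcal H\otimes\mathcal H\to\mathcal H$ with

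$$W(a\otimes b)=abW,\qquad a\in\mathcal V(I),\ b\in\mathcal V(J'). \tag{5}$$

**(V4)** [19] $\operatorname{Tr}e^{-sL_0}=\prod_{n\ge2}(1-e^{-sn})^{-1}$. Comparing sums with integrals gives

$$\lim_{s\downarrow0}s\ln\operatorname{Tr}e^{-sL_0}=\frac{\pi^2}{6},\qquad \frac{\operatorname{Tr}L_0e^{-sL_0}}{\operatorname{Tr}e^{-sL_0}}\le\frac{\pi^2}{6s^2}. \tag{6}$$

The algebra of the half horizon is the norm closure $\mathfrak V$ of the union of the $\mathcal V(I)$ over bounded $I\subset\mathbb R$. Killing evolution is $\tau_t=\operatorname{Ad}e^{itP}$. A state $\omega$ is KMS if each function $t\mapsto\omega(a\tau_t(b))$ has a bounded continuous extension to $0\le\operatorname{Im}t\le\beta$, holomorphic inside, with value $\omega(\tau_t(b)a)$ at $t+i\beta$.

**(K1)** [20; 10, Section 2.2] KMS states of $\mathfrak V$ are invariant and locally normal. Each is an integral of *primary* KMS states, or pure phases, for which the GNS algebra $\mathfrak M=\pi(\mathfrak V)''$ is a factor. In a factor representation, locality makes every weak limit point of $\pi(\tau_x(a))$ as $|x|\to\infty$ a scalar. Hence for a primary KMS state

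$$\pi(\tau_x(a))\to\omega(a)1\quad\text{weakly as }|x|\to\infty. \tag{7}$$

We write $\Omega$ for the GNS vector and $K$ for the generator of the dynamics with $K\Omega=0$. The modular operator is $e^{-\beta K}$.

**(K2)** (Araki's perturbation theory [21,22].) For bounded $Q=Q^*\in\mathfrak M$, the dynamics generated by $K+Q$ has a faithful normal KMS state $\omega^Q$. With $Z_Q=\|e^{-\beta(K+Q)/2}\Omega\|^2$, the relative modular operator and relative entropy satisfy

$$e^{-\beta(K+Q)}=Z_Q\,\Delta_{\omega^Q,\omega},\qquad S(\omega^Q\|\omega^{Q'})=\beta\,\omega^Q(Q'-Q)+\ln\frac{Z_{Q'}}{Z_Q}. \tag{8}$$

Also $S(\psi\|\psi')\ge\frac12\|\psi-\psi'\|^2$.

### 2.2. Temperature Profiles and the Interplay with the Energy Density

Throughout Sections 2.2–2.4, $\omega$ is an arbitrary primary KMS state. For a test function $f\ge0$ and a locally normal state $\psi$, put $\psi(T(f))=\sup_n\psi(\min(T(f),n))$. This makes sense by (4), but could be $+\infty$.

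A *profile* is a smooth $h>0$ with $h-1$ compactly supported. Let $\sigma_h$ be the diffeomorphism of $\mathbb R$ with $\sigma_h'=1/h$ that is the identity near $-\infty$. It turns the flow of $h$ into translations. Thus

$$\omega_h=\omega\circ\alpha_{\sigma_h}$$

is a primary KMS state for $\tau^h_t=\operatorname{Ad}e^{itT(h)}$. In flow time, the profile lengthens the horizon by

$$\ell(h)=\int\Big(\frac1h-1\Big)dv .$$

We first show that $\omega_h$ is also reached by perturbing the Hamiltonian. The truncation argument follows the idea of Donald's theory of semibounded perturbations [23].

**Lemma 1.** *Let $h_1\le h_2$ be profiles, $Q=T(h_2-h_1)$ and $\Theta_t=e^{itT(h_2)}e^{-itT(h_1)}$. Then $\Theta_t$ is local, and $\omega_{h_2}$ is faithful and normal in the GNS representation $\pi_1$ of $\omega_{h_1}$. There is a number $Z(h_1,h_2)\in(0,\infty)$ such that the Connes cocycle is*

$$[D\omega_{h_2}:D\omega_{h_1}]_s=Z(h_1,h_2)^{-is}\,\pi_1(\Theta_{-\beta s}), \tag{9}$$

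*and*

$$\omega_{h_2}(Q)\le-\beta^{-1}\ln Z(h_1,h_2)\le\omega_{h_1}(Q). \tag{10}$$

**Proof.** Put $Q_n=\min(Q,n)$ and $\Theta^n_t=e^{it(T(h_1)+Q_n)}e^{-itT(h_1)}$. By the Dyson series, all $\Theta^n_t$ with $t$ in a bounded set lie in one local algebra. We have $T(h_1)+Q_n\to T(h_2)$ on the common core $\mathcal D$, so $\Theta^n_t\to\Theta_t$ strongly. Let $\Omega_1,K_1$ be the GNS vector and generator of $\omega_{h_1}$. Local normality gives

$$e^{it(K_1+\pi_1(Q_n))}=\pi_1(\Theta_t^n)e^{itK_1}\longrightarrow\pi_1(\Theta_t)e^{itK_1}=:e^{itK_2} \tag{11}$$

strongly, and the limit is a strongly continuous unitary group.

Let $\psi_n$ and $Z_n$ be given by (K2) for the perturbation $\pi_1(Q_n)$ of $\omega_{h_1}$. Positivity of relative entropy in (8) shows that $Z_n$ decreases and that

$$\psi_n(Q_n)\le-\beta^{-1}\ln Z_n\le\omega_{h_1}(Q_n). \tag{12}$$

By (11), the spectral measures of $K_1+\pi_1(Q_n)$ in $\Omega_1$ converge weakly to a probability measure $\mu$. Therefore

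$$Z:=\lim Z_n\ge\int e^{-\beta E}d\mu(E)>0 .$$

For $n\ge m$, (8) gives $\frac12\|\psi_n-\psi_m\|^2\le\ln(Z_m/Z_n)$. So $\psi_n$ converges in norm to a normal state $\psi$.

The KMS functions of the $\psi_n$ are uniformly bounded. By (11) they converge on both boundary lines to continuous functions. Hence $\psi$ is KMS for $\operatorname{Ad}e^{itK_2}$, which extends $\tau^{h_2}$. Being a normal KMS state of a factor, $\psi$ is faithful.

To identify $\psi$, note that $\psi\circ\alpha_{\sigma_{h_2}}^{-1}$ is KMS for $\tau$, hence translation invariant. Both $\sigma_{h_j}$ are the identity near $-\infty$. So, for local $a$,

$$\psi(\alpha_{\sigma_{h_2}}^{-1}(a))=\lim_{x\to-\infty}\psi(\tau_x(a))=\lim_{x\to-\infty}\omega_{h_1}(\tau_x(a))=\omega(a).$$

The middle equality holds because $\psi$ is normal in the factor representation $\pi_1$. Thus $\psi=\omega_{h_2}$.

Since $Q_m\le Q_n$ for $m\le n$, letting $n\to\infty$ and then $m\to\infty$ in (12) gives (10). Finally, the representatives of $\psi_n$ in the natural cone converge to that of $\psi$. Hence $\Delta^{1/2}_{\psi_n,\omega_{h_1}}\to\Delta^{1/2}_{\psi,\omega_{h_1}}$ on the common core $\pi_1(\mathfrak V)''\Omega_1$, and so in the strong resolvent sense. With (8) and (11) this gives $e^{-\beta K_2}=Z\Delta_{\psi,\omega_{h_1}}$, which is (9). $\square$

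Thus the perturbed state has finite local energy, and it differs from the original state only by a diffeomorphism. To state the consequence, define $K_h$ on the GNS space of $\omega$ by

$$e^{itK_h}=\pi(e^{itT(h)}e^{-itP})\,e^{itK}.$$

The operator in parentheses is local, by Lemma 1 applied to a profile above both $h$ and $1$.

**Theorem 1.** *(1) There is $\varepsilon\in\mathbb R$ such that $\omega(T(f))=\varepsilon\int f\,dv$ for all test functions $f\ge0$.*

*(2) For every profile $h$ and every $a\in\mathfrak V$,*

$$\|e^{-\beta K_h/2}\pi(a)\Omega\|^2=Z(h)\,\omega_h(aa^*), \tag{13}$$

*where*

$$\ln Z(h)=\beta\Big(\varepsilon\,\ell(h)+\frac{c}{48\pi}\int\frac{h'^2}{h}\,dv\Big). \tag{14}$$

**Proof.** (1) By scaling assume $0\le f<1$. Choose the profile $h\ge1$ with $(\sigma_h^{-1})'=1/(1-f)$. Then $(\sigma_h)_*(h-1)=f$. By (10), $\omega_h(T(h-1))<\infty$, and (3) gives $\omega(T(f))<\infty$.

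For bounded $I$, represent $\omega|_{\mathcal V(I)}$ by a vector $\xi\in\mathcal H$. It lies in the intersection $\mathcal Q_I$ of the form domains of all $T(f)$ with $0\le f\in C_c^\infty(I)$. These forms are additive in $f$ on $\mathcal Q_I$. Indeed, by semiboundedness, a sequence in $\mathcal D$ converging in the form norm of $T(f+g)$ also converges in those of $T(f)$ and $T(g)$. The forms therefore extend linearly to all test functions in $I$. By (3), unitaries implementing diffeomorphisms supported in $I$ preserve $\mathcal Q_I$, and (3) holds for the forms.

Fix a smooth $\chi_0$ with $0\le\chi_0\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For real $f$ supported in $[-1,1]$, applying (4) to $\|f\|_\infty\chi_0\pm f$ gives $|\omega(T(f))|\le C\|f\|_{C^2}$. So $\omega(T(\cdot))$ is a translation invariant distribution, hence a constant $\varepsilon$.

(2) By Lemma 1 and the existence of common upper bounds, all $\omega_h$ are faithful normal states of $\mathfrak M$. From (3),

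$$\omega_h(T(g))=\int g\Big[\frac{\varepsilon}{h^2}+\frac{c}{24\pi}\Big(\frac{h''}{h}-\frac{h'^2}{2h^2}\Big)\Big]dv .$$

Call $\Phi(h)$ the right side of (14). Integration by parts gives

$$\frac{d}{d\lambda}\Phi(h+\lambda g)=-\beta\,\omega_{h+\lambda g}(T(g)).$$

The chain rule for Connes cocycles makes $Z(h_1,h_2)$ multiplicative along increasing sequences of profiles. Subdivide the segment from $h_1$ to $h_2\ge h_1$ and apply (10) to each piece. The upper and lower bounds are Riemann sums of the same integral, so

$$\ln Z(h_1,h_2)=\Phi(h_2)-\Phi(h_1).$$

Passing through a profile above both $h$ and $1$, the chain rule now gives $e^{-\beta K_h}=e^{\Phi(h)}\Delta_{\omega_h,\omega}$. This implies (13). $\square$

**Remark.** For a finite system with Hamiltonian $H$, the number $Z(h)$ would be $\operatorname{Tr}e^{-\beta(H+T(h-1))}/\operatorname{Tr}e^{-\beta H}$. It is therefore a ratio of partition functions, and (14) says that $\varepsilon$ is also the pressure.

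### 2.3. Properties of Pure Phases: Conformal Welding, Uniqueness

We now adapt the method of [12,13], using only the first moments supplied by Theorem 1.

The smooth welding theorem reads as follows [24; 12, Section 3.1]. Given an orientation preserving smooth diffeomorphism $\hat\gamma$ of $\mathbb R\cup\{\infty\}$, there are conformal maps $\hat w_\pm$ of the upper and lower half planes onto the two sides of a smooth Jordan curve, with $\hat w_+=\hat w_-\circ\hat\gamma$. They are diffeomorphisms up to the boundary and are unique up to a common Möbius map. Once normalized, they depend continuously on $\hat\gamma$ in the $C^\infty$ topology.

Let $\gamma$ be a compactly supported diffeomorphism of $\mathbb R$. Put $\hat\gamma(V)=e^{\gamma(\ln V)}$ for $V>0$ and $\hat\gamma(V)=V$ otherwise. The maps $\hat w_\pm$ then join to a univalent function $\hat w$ outside a compact segment of $V>0$. Normalize it by $\hat w(0)=0$, $\hat w'(0)=1$, $\hat w(\infty)=\infty$, and set $w(z)=\ln\hat w(e^z)$ on the strip $0<\operatorname{Im}z<2\pi$.

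For functions on this strip, subscripts $+$ and $-$ denote boundary values at $\operatorname{Im}z=0$ and $\operatorname{Im}z=2\pi$. The derivative $w'$ has no zeros on the closed strip and tends to $1$ at both ends. Also $w_-\circ\gamma=w_++2\pi i$. Consequently

$$B^\gamma=\varepsilon\,w'^2-\frac{c}{24\pi}\{w,z\} \tag{15}$$

is bounded, tends to $\varepsilon$ at both ends, and satisfies

$$B^\gamma_+=\gamma'^2\,B^\gamma_-\circ\gamma-\frac{c}{24\pi}\{\gamma,v\}. \tag{16}$$

Let $\mathcal G$ be the group generated by the $e^{itT(f)}$ with $t\in\mathbb R$ and $0\le f\in C_c^\infty(\mathbb R)$.

**Theorem 2.** *Let $u\in\mathcal G$ implement $\gamma$, let $f\ge0$ be a test function, and put $\gamma_s=\operatorname{Exp}(sf)\circ\gamma$, where $\operatorname{Exp}(sf)$ is the flow of $f$. Then*

$$\omega(e^{itT(f)}u)=\omega(u)\exp\Big(i\int_0^tds\int f\,B_-^{\gamma_s}\,dv\Big). \tag{17}$$

*In particular, two primary KMS states with the same $\varepsilon$ coincide.*

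**Proof.** Define $G_+(f)=\omega(uT(f))$ and $G_-(f)=\omega(T(f)u)$, using the forms of Theorem 1 on a large interval. We claim that

$$G_\pm=\omega(u)B^\gamma_\pm. \tag{18}$$

*Analyticity.* The vectors $\xi$, $u\xi$ and $u^*\xi$ have bounded energy densities, with bounds independent of the interval. Hence (4) and the Cauchy–Schwarz inequality give $|G_\pm(f)|\le C\|f\|_{C^2}$ for $f\ge0$ supported in any interval of length $2$. Adding and subtracting a multiple of a translate of $\chi_0$ extends the bound to signed $f$. So $G_\pm$ are distributions with translation uniform bounds. Their Poisson integral $G$ on the strip is well defined and has distributional boundary values $G_\pm$.

Fix $f\ge0$ and put $Q_n=\min(T(f),n)$. The KMS condition provides holomorphic functions with boundary values $\omega(u\tau_x(Q_n))$ and $\omega(\tau_x(Q_n)u)$. The same Cauchy–Schwarz estimate bounds these uniformly in $x$ and $n$. They converge pointwise to $G_\pm(f(\cdot-x))$. By dominated convergence in the Poisson formula, $\int f(v)G(z+v)\,dv$ is bounded and holomorphic in the strip. As $f$ is arbitrary, $G$ is holomorphic.

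*Behaviour at the ends.* For large $|x|$, $u$ commutes with the spectral projections of $\tau_x(T(f))$. The error made by truncating is then at most $\omega(T(f))-\omega(Q_n)$, uniformly in $x$. So (7) gives

$$G_\pm(f(\cdot-x))\to\varepsilon\,\omega(u)\int f\,dv\qquad(|x|\to\infty).$$

Put $D=G-\omega(u)B^\gamma$. By (3) and (16),

$$D_+=\gamma'^2\,D_-\circ\gamma. \tag{19}$$

Outside the support of $\gamma$ the two boundary values agree. By the edge-of-the-wedge theorem, $D$ extends to a $2\pi i$-periodic holomorphic function $\sum_nd_ne^{nz}$ for large $\operatorname{Re}z$. Its convolution with a nonzero $f\ge0$ is bounded and tends to zero along the real axis, which forces $d_n=0$ for $n\ge0$. The other end is analogous, so $D=O(e^{-|\operatorname{Re}z|})$.

*Vanishing of $D$.* For any test function $g$, set

$$Y(z)=\frac1{4\pi i}\int g(v)\,w_+'(v)^2\coth\frac{w_+(v)-w(z)}2\,dv,\qquad X=Y/w'.$$

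This is a Cauchy integral of a smooth compactly supported density along a smooth curve. So $X$ is holomorphic, bounded and smooth up to the boundary of the strip. The Plemelj formula gives $Y_+-Y_-\circ\gamma=g\,w'_+$, that is,

$$X_+-(X_-\circ\gamma)/\gamma'=g .$$

By Cauchy's theorem, $\int DX\,dz$ is the same on all horizontal lines. Passing to the boundaries gives $D_+(X_+)=D_-(X_-)$. With (19) this says $D_+(g)=0$. Hence $D_\pm=0$, proving (18).

*Conclusion.* Both $\xi$ and $u\xi$ lie in the form domain of $T(f)$. By the spectral theorem, $F(t)=\omega(e^{itT(f)}u)$ is $C^1$ with $F'(t)=i\,\omega(T(f)e^{itT(f)}u)$. Applying (18) to $e^{itT(f)}u$ gives

$$F'(t)=iF(t)\int fB_-^{\gamma_t}dv .$$

The coefficient is continuous in $t$, and (17) follows.

By induction on the number of factors, $\varepsilon$ determines $\omega$ on $\mathcal G$. Every real test function in $I$ is a difference of nonnegative ones. By Trotter's formula, the span of $\mathcal G\cap\mathcal V(I)$ is therefore $\sigma$-weakly dense in $\mathcal V(I)$. Local normality finishes the proof. $\square$

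### 2.4. Properties of the Energy Density: Counting of States, Sharp Lower Bound

Formula (17) makes sense for every real $\varepsilon$, and it remains to decide when it defines a state. By (14), adding a length $R$ to the horizon multiplies the partition function by about $e^{\beta\varepsilon R}$. We shall show that all states of the theory on a circle of length $R$ can be placed in the added piece, at a cost in free energy independent of $R$.

This requires control of the Gibbs state of a long circle on a short arc. Put

$$r_R=1+(\pi v/R)^2,\qquad y_R(v)=\frac R\pi\arctan\frac{\pi v}R .$$

The flow of $r_R$ has period $R$, and $y_R$ is its time coordinate. The operator $T(r_R)$ is conjugate to $2\pi L_0/R$ by a dilation. Let $\Gamma_R$ be its Gibbs state on $B(\mathcal H)$ at inverse temperature $\beta$. The next proof combines locality with positivity of energy, in the spirit of [25].

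**Lemma 2.** *There is $C_0$, depending only on $c$, such that for $R\ge\pi$, any interval $J\subset(-1,1)$ and any self-adjoint $a\in\mathcal V(J)$ with $\|a\|\le1$,*

$$|\Gamma_R(a)-\omega_{\rm vac}(\alpha_{y_R}(a))|\le C_0\,|y_R(J)|^{1/2}. \tag{20}$$

**Proof.** Both $\Gamma_R$ and $\omega_{\rm vac}$ are invariant under the Möbius flow of $r_R$. Hence $\Gamma_R(T(v))=\varepsilon_R\,r_R(v)^{-2}$, and (6) gives $0\le\varepsilon_R=\Gamma_R(T(r_R))/R\le1/48\pi$.

Put $p=R^{-1}+(r_R-R^{-1})\chi_0$. Then

$$\Gamma_R(T(p))\le\frac{1}{48\pi}\Big(\frac12+4\Big).$$

By $P\ge0$ and (4), $T(p)$ is bounded below uniformly in $R$. So $H=T(p)-\inf\operatorname{spec}T(p)$ is nonnegative and $\Gamma_R(H)\le E_0$, with $E_0$ independent of $R$.

Let $y$ be the time coordinate of the flow of $p$, with $y(0)=0$. It equals $y_R$ on $[-1,1]$. Put $a_t=e^{itH}ae^{-itH}$ and $d=|y_R(J)|$. Locality gives $[a_s,a_t]=0$ for $|s-t|\ge d$. For a real test function $g$, the operator $a(g)=\int g(t)a_t\,dt$ preserves $D(H)$ and satisfies

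$$i[H,a(g)]=-a(g'),\qquad\|[a(g),a(g')]\|\le4d\,\|g\|_\infty\|g'\|_1 .$$

Taylor's formula gives, for all real $\lambda$,

$$0\le\Gamma_R\big(e^{-i\lambda a(g)}He^{i\lambda a(g)}\big)\le E_0-\lambda\,\Gamma_R(a(g'))+2\lambda^2d\,\|g\|_\infty\|g'\|_1 .$$

Hence $\Gamma_R(a(g'))^2\le8E_0d\,\|g\|_\infty\|g'\|_1$. Let $g$ approach the indicator of $[0,t]$ with $\|g\|_\infty=1$ and $\|g'\|_1=2$. We obtain

$$|\Gamma_R(a)-\Gamma_R(a_t)|\le4\sqrt{E_0d}.$$

Since $p$ is constant near $+\infty$, for large $t$ the operator $a_t$ is a fixed dilate of $\alpha_y(a)$, translated towards infinity. By (V3) it tends weakly to $\omega_{\rm vac}(\alpha_y(a))$. This gives (20) with $C_0=4\sqrt{E_0}$. $\square$

The circle is inserted into the line by the unitary (5), a device familiar from [26] and from the construction of thermal states in [27].

**Theorem 3.** *Every primary KMS state has $\varepsilon\ge1/48\pi$.*

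**Proof.** Fix $\delta>0$ with $5\delta\le\pi/4$ and $C_0\sqrt{5\delta}\le1/8$, and put $I_j=(-j\delta,j\delta)$. Let $W$ be as in (5) for $\bar I_2\subset I_3$. Choose a nowhere vanishing vector field $k$ on the circle, equal to $1$ on $I_2$, whose flow has period $5\delta$. Choose $\chi\in C_c^\infty(I_1)$ with $\chi\ge0$ and $\max\chi=1$. For $0\le\lambda<1$ set

$$h_\lambda=1-\lambda\chi,\qquad k_\lambda=k-\lambda\chi .$$

The period of $k_\lambda$ is $R=5\delta+\ell(h_\lambda)$, which tends to infinity as $\lambda\uparrow1$. We take $\lambda$ so close to $1$ that $R\ge\pi$. Since $h_\lambda'^2/h_\lambda\le2\|\chi''\|_\infty$, (14) gives

$$\ln Z(h_\lambda)=\beta\varepsilon R+O(1). \tag{21}$$

*The circle.* Let $\gamma_\lambda$ carry $k_\lambda$ to $r_R$, with $\gamma_\lambda(\infty)=0$. By (3), $T(k_\lambda)$ is unitarily equivalent to $2\pi L_0/R$ plus a constant. The constant is its lowest eigenvalue, and it is at most $\omega_{\rm vac}(T(k_\lambda))=0$. Thus

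$$\mathcal Z_\lambda:=\operatorname{Tr}e^{-\beta T(k_\lambda)}\ge\operatorname{Tr}e^{-2\pi\beta L_0/R}. \tag{22}$$

The Gibbs state of $T(k_\lambda)$ is $\Gamma^\lambda=\Gamma_R\circ\alpha_{\gamma_\lambda}$. On the arc $I_1'$, the function $y=y_R\circ\gamma_\lambda$ is the flow time of $k$ measured from $\infty$. It does not depend on $\lambda$, and its range contains $0$ and has length less than $5\delta$. Since $y_R(1)\ge\pi/4$, Lemma 2 applies to $\gamma_\lambda(I_1')$. With the fixed normal state $\varsigma=\omega_{\rm vac}\circ\alpha_y$ of $\mathcal V(I_1')$, it gives

$$|\Gamma^\lambda(a)-\varsigma(a)|\le\tfrac18\qquad(a=a^*\in\mathcal V(I_1'),\ \|a\|\le1). \tag{23}$$

*The junction does not depend on $\lambda$.* For $|t|<\delta$ define

$$b_t=W^*e^{itT(h_\lambda)}W\big(e^{-itT(k_\lambda)}\otimes e^{-itP}\big).$$

For such times the flows of $k$ and $1$ agree on $I_1$ and keep it inside $I_2$. Trotter's formula therefore gives

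$$e^{-itP}e^{itT(h_\lambda)}=e^{-itT(k)}e^{itT(k_\lambda)}=:q_t\in\mathcal V(I_2).$$

Indeed, both sides are limits of the same ordered product of the unitaries $\tau_{-jt/n}(e^{-i\lambda tT(\chi)/n})$, $0\le j<n$. Since $q_tW=W(q_t\otimes1)$, we find

$$b_t=W^*e^{itP}W\big(e^{-itT(k)}\otimes e^{-itP}\big), \tag{24}$$

which is independent of $\lambda$.

By (5) and (24), $b_t$ commutes with $\mathcal V(I_1)\otimes1$ and with $1\otimes\mathcal V(I_4')$. Duality gives $b_t\in\mathcal V(I_1')\,\bar\otimes\,\mathcal V(I_4)$. Because $\omega$ is normal on $\mathcal V(I_4)$, we may define the contractions

$$m_t=(\mathrm{id}\otimes\omega)(b_t)\in\mathcal V(I_1').$$

As $b_t\to1$ strongly, there is $t_0\in(0,\delta)$ with $\operatorname{Re}\varsigma(m_t)\ge7/8$ for $|t|\le t_0$. By (23), uniformly in $\lambda$,

$$\operatorname{Re}\Gamma^\lambda(m_t)\ge\tfrac34\qquad(|t|\le t_0). \tag{25}$$

*Counting.* Let $\eta_j$ be an orthonormal eigenbasis of $T(k_\lambda)$ with eigenvalues $E_j$, and define $s_j\xi=W(\eta_j\otimes\xi)$. These isometries have orthogonal ranges. They commute with $\mathcal V(I_3')$, so they belong to $\mathcal V(I_3)$.

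Let $\mu_j$ be the spectral measure of $K_{h_\lambda}-E_j$ in the unit vector $\pi(s_j)\Omega$. Its characteristic function is

$$e^{-itE_j}\,\omega\big(s_j^*e^{itT(h_\lambda)}s_je^{-itP}\big)=\langle\eta_j,m_t\eta_j\rangle\qquad(|t|<\delta).$$

The probability measure $\mu=\mathcal Z_\lambda^{-1}\sum_je^{-\beta E_j}\mu_j$ thus has $\hat\mu(t)=\Gamma^\lambda(m_t)$ for $|t|<\delta$. The truncation inequality for characteristic functions and (25) give

$$\mu\{|E|>2/t_0\}\le\frac1{t_0}\int_{-t_0}^{t_0}(1-\operatorname{Re}\hat\mu(t))\,dt\le\frac12 .$$

Using (13), we conclude that

$$\frac12e^{-2\beta/t_0}\le\int e^{-\beta E}d\mu(E)=\frac{Z(h_\lambda)}{\mathcal Z_\lambda}\sum_j\omega_{h_\lambda}(s_js_j^*)\le\frac{Z(h_\lambda)}{\mathcal Z_\lambda}.$$

Together with (21) and (22), this yields

$$\ln\operatorname{Tr}e^{-4\pi^2L_0/R}\le2\pi\varepsilon R+O(1).$$

By (6) the left side is $R/24+o(R)$. Letting $\lambda\uparrow1$ proves the theorem. $\square$

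The threshold does not depend on $c$, because it measures the growth of the vacuum character, which is the same for all $c\ge1$.

### 2.5. Properties of the Set of Phases: Completeness, Spontaneous Breaking of Conformal Symmetry

Existence is known. For every $c\ge1$ and $q\ge0$, the restriction of a coherent thermal state of one current gives a primary KMS state of $\mathfrak V$ with energy density $\pi/12\beta^2+q^2/2$ [10, Section 5]. We can now show that there are no others.

**Theorem 4.** *Let $c\ge1$. The energy density is a bijection from the primary KMS states of $\mathfrak V$ onto $[1/48\pi,\infty)$, or onto $[\pi/12\beta^2,\infty)$ at general $\beta$. Denoting these states by $\omega^{(\varepsilon)}$, every KMS state equals $\int\omega^{(\varepsilon)}d\nu(\varepsilon)$ for a unique probability measure $\nu$.*

**Proof.** The map is well defined by Theorem 1 and injective by Theorem 2. Its range is as stated by Theorem 3 and [10].

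Take $f\ge0$ with $\int f=1$, and put $Q_n=\min(T(f),n)$. The energy density of a primary state $\psi$ is $\sup_n\psi(Q_n)$, a measurable function of $\psi$. The decomposition in (K1) therefore provides $\nu$.

By (7), the distribution of $x^{-1}\int_0^x\tau_t(Q_n)\,dt$ in $\omega^{(\varepsilon)}$ concentrates at $\omega^{(\varepsilon)}(Q_n)$ as $x\to\infty$. So the mixed state determines the law of $\varepsilon\mapsto\omega^{(\varepsilon)}(Q_n)$ under $\nu$. These functions increase to $\varepsilon$, so it determines $\nu$. $\square$

The Kruskal vacuum $\omega_{\rm vac}\circ\alpha_{\exp}$ is the primary KMS state called geometric in [9,10]. By (3) it has $\varepsilon=c/48\pi$. A Kruskal translation $V\mapsto V+b$ with $b>0$ maps the half horizon into itself. It defines an endomorphism $\theta_b$ of $\mathfrak V$, which leaves that state invariant. The symmetry breaking found in [3] for the field $\hat\phi$ is already visible in $\mathfrak V$, and it occurs in every other phase.

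**Theorem 5.** *If $\varepsilon\ne c/48\pi$, no $\theta_b$ with $b>0$ is unitarily implementable in the representation of $\omega^{(\varepsilon)}$.*

**Proof.** For local $a$ we have $\theta_b\tau_x(a)=\alpha_{\ln}\alpha_{g_x}\alpha_{\exp}(a)$, where $g_x(V)=b+e^xV$. As $x\to-\infty$, the localization of $\alpha_{g_x}\alpha_{\exp}(a)$ shrinks to $b$. By (V3), Möbius invariance of the vacuum and local normality,

$$\omega^{(\varepsilon)}(\theta_b\tau_x(a))\to\omega^{(c/48\pi)}(a).$$

If $\theta_b$ were implementable, $\omega^{(\varepsilon)}\circ\theta_b$ would be a vector state in that representation. By (7) the same limit would then be $\omega^{(\varepsilon)}(a)$. Hence $\varepsilon=c/48\pi$. $\square$

## 3. Thermodynamical Quantities: Mass, Partition Function and Entropy

We return to the horizon model, with $c$ given by (2). Let $A=16\pi M^2$ be the area of the black hole. Write $Z_M(h)$ for the partition function (14) in the state $\Psi_{4M}\otimes\Upsilon$.

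**Theorem 6.** *(1) A primary KMS state of $\mathfrak V$ is the restriction of a state $\Psi_{4M}\otimes\Upsilon$ with $M\ge0$ if and only if $\varepsilon\ge c/48\pi$. The mass is then determined by*

$$\varepsilon=\frac{c}{48\pi}+16A_0M^2. \tag{26}$$

*The remaining pure phases form the interval $1/48\pi\le\varepsilon<c/48\pi$.*

*(2) For every profile $h$,*

$$\ln\frac{Z_M(h)}{Z_0(h)}=8A_0\,\ell(h)\,\frac A4 . \tag{27}$$

**Proof.** The quasifree state (1) is KMS and clustering under translations, and so is its restriction to $\mathfrak V$. A clustering state is extremal invariant, so the restriction is an extremal KMS state, hence primary.

By (1) and (2), the fluctuations of each current contribute $1/48\pi$ to the energy density. The two mean values contribute $A_0\zeta^2$ and $A_0$. The sum is (26), and Theorem 4 gives part (1).

In the ratio (27), the term of (14) containing $h'$ cancels. What remains is $32\pi A_0M^2\ell(h)$. $\square$

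Part (1) is a uniqueness theorem for the quantum horizon. In a pure phase above the Kruskal vacuum, the mass determines the expectation value of every element of $\mathfrak V$. The coherent form of the state, assumed in [3], follows on this algebra from equilibrium alone.

Part (2) replaces the division of two infinite quantities in [3] by a finite identity, which holds for every profile. The entropy density assigned to the condensate in [3] is $2\pi A_0\zeta^2=8A_0\cdot A/4$. By (27), this is the logarithm of the partition function per unit added length, relative to the Kruskal vacuum. It equals $A/4$ for all masses exactly when $A_0=1/8$.

Two differences from [3] should be noted. The value $A_0=1/8$ corresponds to $r_0=1/(4\sqrt{2\pi})$, whereas the printed value $r_0=1/(4\sqrt\pi)$ gives twice the intended result. Also, the quantity $\zeta A_0$ is called a free energy density there. By (27) it equals $\ln(Z_M/Z_0)/(\beta_H\ell)$, so it is a pressure, and the corresponding free energy density has the opposite sign.

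## 4. Final Comments and Open Issues

Theorems 1–5 hold for every Virasoro net with $c\ge1$ and do not rely on the gravitational interpretation. That interpretation still depends on the identification $\zeta=4M$ of [3]. It also leaves $r_0$ free. Since the same classification holds for all central charges, the existence and uniqueness of equilibrium states cannot fix this constant. Equation (27) is an identity for partition functions, and we do not claim that it counts black hole microstates.

The phases with $\varepsilon<c/48\pi$ correspond to no real Schwarzschild mass in (26). Those with $\varepsilon\ge2/48\pi$ arise by taking $\zeta=0$ and lowering $\langle\partial_v\hat\rho\rangle$ below $1$. Their meaning in the bulk remains to be understood.

Keeping all angular modes makes $c$ infinite, and the estimate (4) is then lost, so that case needs a different argument. Finally, the Einstein equation on the horizon, which relates $\hat\rho$ to $\hat\phi$, has not been imposed at the operator level. If a constrained theory retains a Virasoro subnet with $c\ge1$ on which Killing time acts by translations, Theorem 4 lists the possible restrictions of its thermal states to that subnet.
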